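\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notion}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\uK}{\underline{\mathrm{K}}}
\newcommand{\uV}{\underline{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pext}{\operatorname{Pext}}
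\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}

\keywords{Classification; Real rank zero; Extension; Total K-theory; Ideal-related KK-theory}
\subjclass[2020]{Primary 46L35, Secondary 46L80, 19K35}

\begin{document}

\title[Iterated extensions and latticed total K-theory]{Iterated extensions and the latticed total K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An, Li and Liu used their latticed total K-theory to classify certain unital extensions with trivial boundary maps. We show that the invariant remains complete when such extensions are iterated, along arbitrary ideals and through any countable ordinal. For a single extension of real rank zero, it is enough that the image of the index map be a direct sum of cyclic groups, and no other group can be allowed. The method also lifts ideal-related KK-equivalences over every finite space to isomorphisms, for algebras that may have both finite and infinite subquotients.
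\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Unital simple separable nuclear $\mathcal Z$-stable C*-algebras satisfying the UCT are classified by K-theory and traces (see \cite{Rbook} for the purely infinite case, and \cite{CGSTW} for the finite case and its history). Without simplicity, the two cases have separate theories. Dadarlat and Gong \cite{DG} classified the A$\mathcal{HD}$ algebras of real rank zero by ordered total K-theory. Kirchberg classified the separable nuclear $\cO_\infty$-stable algebras by ideal-related KK-theory (see \cite{Gmem}). For finitely many ideals, the work of Meyer--Nest \cite{MN2}, Bentmann \cite{Be} and Bentmann--Meyer \cite{BM} often reduces the latter to K-theory.

For algebras with subquotients of both kinds, the main approach goes back to R\o rdam \cite{R97}: one classifies an ideal and its quotient, and then applies an absorption theorem. It was developed for full extensions by Eilers, Restorff and Ruiz \cite{ERR1,ERR2,ERR4}, and for unital extensions by Gabe and Ruiz \cite{GR} and An and Liu \cite{AL}. These results treat one extension, or a small number of layers of special type. Unital graph algebras were classified by combinatorial methods in \cite{ERRS}.

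An, Li and Liu \cite{ALL} introduced the latticed total K-theory $\uV$, which combines the Murray--von Neumann semigroup with the total K-theory of all ideals. Let $\cL$ be the class of countable direct sums of A$\mathcal{HD}$ algebras of real rank zero, UCT Kirchberg algebras, and separable nuclear $\cO_2$-stable algebras of real rank zero. Their main result \cite[Theorem 5.11]{ALL} says that the unital version $\uV_u$ classifies the middle terms of the unital extensions
\begin{equation}\label{ext}
0\to B\to E\to A\to 0,\qquad A,B\in\cL,\quad B\text{ stable},\quad A\text{ unital simple},
\end{equation}
that have trivial boundary maps.

Two restrictions stand out. Only one extension is allowed, so the theorem cannot be applied again with $E\otimes\cK$ as the ideal. Moreover, real rank zero forces only the exponential map to vanish, and nonzero index maps occur even for ASH algebras \cite{LZ}. We remove the first restriction and determine exactly how far the second can be relaxed. Some restriction is to be expected, since the closely related total Cuntz semigroup is not complete for ASH algebras of real rank zero \cite{AEGL}.

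\subsection{A new class}
Call a stable separable C*-algebra $J$ a \emph{cell} if it has a largest proper ideal $R$ and is purely large with respect to $R$, in the sense of Elliott and Kucerovsky \cite{EK}. In real rank zero, this says that every projection outside $R$ dominates every projection in $R$. The stabilization of a real rank zero algebra $E$ as in \eqref{ext} is a cell.

A cell can be attached to any algebra that contains $R$ as an ideal. Our class $\cE$ (Definition \ref{def E}) consists, up to stable isomorphism, of the algebras obtained from a member of $\cL$ by attaching a well-ordered family of cells, each with trivial boundary maps and a classifiable simple quotient of real rank zero. It contains $\cL$ and all the algebras classified in \cite{ALL}. Every finite $T_0$-space is the primitive ideal space of a member of $\cE$, with finite and infinite simple subquotients placed at will. Infinite towers occur as well (Example \ref{examples}).

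\subsection{Main results}
For unital $E$ we write $\uV_u(E)=(\uV(E),[1_E])$; see Remark \ref{scale}.

\begin{theorem}\label{A}
Let $E_1,E_2\in\cE$. For every isomorphism $\alpha:\uV(E_1)\to\uV(E_2)$, there is an isomorphism $E_1\otimes\cK\to E_2\otimes\cK$ that induces $\alpha$ on the Murray--von Neumann semigroup and on $\K_*$ of every ideal. If $E_1,E_2$ are unital, then $E_1\cong E_2$ if and only if $\uV_u(E_1)\cong\uV_u(E_2)$.
\end{theorem}

\begin{theorem}\label{B}
For a countable abelian group $G$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $G$ is a direct sum of cyclic groups.
\item Whenever $E_1,E_2$ are real rank zero middle terms of unital extensions \eqref{ext}, and the images of both index maps are isomorphic to $G$, we have $E_1\cong E_2$ if and only if $\uV_u(E_1)\cong\uV_u(E_2)$.
\end{enumerate}
\end{theorem}

The theorem of An, Li and Liu is a special case of Theorem \ref{A}, and it is the case $G=0$ of Theorem \ref{B}. By Theorem \ref{B}, the index map may be arbitrary if $\K_1(A)$ or $\K_0(B)$ is finitely generated.

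The same method gives a result that needs neither real rank zero nor the UCT. Below, $U_x$ is the smallest open set containing $x$.

\begin{theorem}\label{C}
Let $X$ be a finite $T_0$-space. Let $E_1,E_2$ be stable separable nuclear C*-algebras with primitive ideal space $X$, such that every $E_i(U_x)$ is a cell. Then $\xi\in\KK(X;E_1,E_2)$ is the class of an $X$-equivariant isomorphism if and only if every $\xi(\{x\})\in\KK(E_1(\{x\}),E_2(\{x\}))$ is the class of an isomorphism.
\end{theorem}

For purely infinite algebras the cell condition is automatic, and Theorem \ref{C} recovers Kirchberg's isomorphism theorem over finite spaces from the simple case. For purely infinite algebras with finitely many ideals, the classification in Theorem \ref{A} is due to Bentmann \cite{Be}. For mixed algebras, the closest results we know are the two-point lifting theorems of \cite{ERR4}, where one subquotient is AF and the other is purely infinite.

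Section 2 collects the results we use. In Section 3 we study cells and show that isomorphisms can be glued along ideals. Section 4 lifts KK-classes across one cell. The three theorems are proved in Section 5.

\section{Preliminaries}

\subsection{Terminologies and notations}

\begin{notion}
Ideals are closed and two-sided. We write $\cM(D)$ for the multiplier algebra, $\widetilde D$ for the unitization and $V(D)$ for the Murray--von Neumann semigroup of $D$. For a Hilbert module $H$, the compact and adjointable operators are denoted by $\mathbb K(H)$ and $\mathbb L(H)$. Kasparov products are written as compositions.

For $*$-homomorphisms $\phi,\psi:C\to D$, we write $\phi\sim_u\psi$ if $\psi=\Ad u\circ\phi$ for a unitary $u\in\cM(D)$. We write $\phi\approx_u\psi$ if $\psi$ is a pointwise limit of such maps. In both cases $\phi$ and $\psi$ have the same effect on ideals and on their K-groups.
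\end{notion}

\begin{lemma}\label{strict}
If $D$ is stable, the unitaries implementing $\approx_u$ can be chosen in $\widetilde D$.
\end{lemma}
\begin{proof}
Let $u\in\cM(D)$ be unitary, and let $e\in D$ be a positive contraction that is almost a unit for a given finite set. By \cite[Lemma 4.3.2]{BRTTW}, $ue$ is a limit of invertible elements $z=w|z|$ of $\widetilde D$. Then $|z|\to e$ and $we\to ue$. So $\Ad w$ is close to $\Ad u$ on the finite set.
\end{proof}

\begin{notion}\label{swc}
An extension of real rank zero algebras has real rank zero if and only if its exponential map vanishes, and then projections lift. If it also has stable rank one, both boundary maps vanish \cite[Proposition 4]{LR}.

An algebra $D$ has \emph{stable weak cancellation} if two projections of $D\otimes\cK$ are equivalent whenever they generate the same ideal $I$ and have the same class in $\K_0(I)$. This property passes to extensions of real rank zero \cite[Lemma 3.15]{ERR3}, and clearly to closures of increasing unions of ideals.
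\end{notion}

\begin{notion}\label{uct}
Let $C,D$ be separable, with $C$ satisfying the UCT. The natural map $\KK(C,D)\to\Hom(\K_*(C),\K_*(D))$ is onto, with kernel $\Ext(\K_*(C),\K_{*+1}(D))$ \cite{RS}. Let $\uK$ denote total K-theory, a module over the Bockstein operations $\Lambda$. The map $\KK(C,D)\to\Hom_\Lambda(\uK(C),\uK(D))$ is onto, and its kernel is the subgroup $\Pext(\K_*(C),\K_{*+1}(D))$ of pure extensions \cite{DL}.

If $N$ is a direct sum of cyclic groups, then $\Pext(N,\cdot)=0$, and every subgroup of $N$ is a direct sum of cyclic groups \cite[Sections 18 and 30]{Fu}.
\end{notion}

\subsection{The latticed total K-theory}

\begin{notion}\label{data}
Let $E_1,E_2$ be separable of real rank zero. We identify $\uV(E_i)$ with $\uV(E_i\otimes\cK)$. By \cite[Theorems 3.11, 3.13, 4.4 and Definition 4.7]{ALL}, an isomorphism $\alpha:\uV(E_1)\to\uV(E_2)$ amounts to the following data.
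\begin{enumerate}[(a)]
\item A monoid isomorphism $\alpha:V(E_1)\to V(E_2)$. It determines an isomorphism $I\mapsto I'$ of ideal lattices, by $\alpha(V(I))=V(I')$.
\item $\Lambda$-isomorphisms $\alpha_I:\uK(I)\to\uK(I')$, for all ideals $I$, which are compatible with inclusions of ideals and with the maps $V(I)\to\K_0(I)$.
\end{enumerate}
Let $D$ be an ideal of $E_1$. We say that an isomorphism $\phi:D\to D'$ \emph{realizes} $\alpha$ if, for every ideal $I\subset D$, we have $\phi(I)=I'$ and $\K_*(\phi|_I)$ is the restriction of $\alpha_I$ to $\K_*(I)$.
\end{notion}

\begin{lemma}\label{units}
Suppose that $E_2$ has stable weak cancellation. Let $\Psi:E_1\otimes\cK\to E_2\otimes\cK$ be an isomorphism that maps each ideal $I$ onto $I'$ and agrees with $\alpha_I$ on $\K_0(I)$. Then $V(\Psi)=\alpha$. If $E_1,E_2$ are unital and $\alpha[1]=[1]$, then $E_1\cong E_2$.
\end{lemma}
\begin{proof}
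Let $p$ be a projection generating $I$. Both $\Psi(p)$ and a representative of $\alpha[p]$ generate $I'$, and they have the same class in $\K_0(I')$. So they are equivalent. In the unital case $\Psi(1\otimes e_{11})$ is equivalent to $1\otimes e_{11}$, and we pass to the corners.
\end{proof}

\begin{remark}\label{scale}
In \cite{ALL} the subscript $u$ refers to the scale $\{[p]\mid p\in E\}$, but the proof of their Theorem 5.11 uses that $[1]$ is preserved. The two conventions agree when projections cancel. In general the class of the unit must be recorded. Indeed, $E=\cO_3\otimes\widetilde\cK$ and $M_2(E)$ both have all of $V(E)$ as their scale, while their simple quotients are not isomorphic.
\end{remark}

\subsection{The classes $\cS$ and $\cL$}

\begin{definition}
Let $\cS$ be the class of simple separable nuclear C*-algebras satisfying the UCT which are stably isomorphic to a unital algebra that is purely infinite or has tracial rank zero. We include $\mathbb C$.
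\end{definition}

By the classification theorem and \cite{W07}, $\cS$ contains every simple separable nuclear $\mathcal Z$-stable UCT algebra of real rank zero.

\begin{theorem}[Kirchberg--Phillips, Lin, Lin--Niu]\label{simple}
Let $A_1,A_2\in\cS$ be stable. Suppose that $\kappa\in\KK(A_1,A_2)$ is bijective on $\K_*$ and maps $\K_0^+(A_1)$ onto $\K_0^+(A_2)$. Then $\kappa$ is the class of an isomorphism.
\end{theorem}
\begin{proof}
A stable member of $\cS$ is purely infinite exactly when $\K_0^+=\K_0$, and it is $\cK$ exactly when $(\K_0,\K_0^+)\cong(\Z,\Z_+)$. So $A_1$ and $A_2$ are of the same type, and $\kappa$ is invertible by the UCT. The case of $\cK$ is trivial, and the purely infinite case is \cite[Theorem 8.4.1]{Rbook}. In the remaining case, pass to unital corners whose units correspond under $\kappa$, and apply \cite{Lin} and \cite[Corollary 3.26]{LN}. This consequence of their work is recorded in \cite[Section 3]{ERR1}.
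\end{proof}

\begin{notion}\label{L}
An A$\mathcal{HD}$ algebra is an inductive limit of finite direct sums of matrix algebras over dimension drop intervals and of homogeneous algebras $PM_n(C(Y))P$, where $Y$ is a point, an interval, a circle or a two-dimensional Moore space. These blocks have cancellation of projections, so a limit of real rank zero has stable rank one. They have connected spectra, so an ideal generated by projections is the limit of the sums of the blocks that are mapped into it. Hence $\cL$ is closed under passing to ideals. It is also closed under stabilization.

Members of $\cL$ satisfy the UCT. They have stable weak cancellation; in the $\cO_2$-stable case this holds because $2x=x$ in $V$. They have finite nuclear dimension \cite[5.10]{ALL}, so their stabilizations have the corona factorization property \cite{Ro}. Their simple subquotients lie in $\cS$; in the A$\mathcal{HD}$ case this follows from finite decomposition rank and \cite{W07,W10}.
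\end{notion}

The next lemma is essentially contained in the proof of \cite[Theorem 5.11]{ALL}.

\begin{lemma}\label{base}
Let $B_1,B_2\in\cL$ be stable. Every isomorphism $\alpha:\uV(B_1)\to\uV(B_2)$ is realized by an isomorphism $\phi:B_1\to B_2$ with $\uK(\phi)=\alpha_{B_1}$.
\end{lemma}
\begin{proof}
Write $B_i=B_i^1\oplus B_i^2\oplus B_i^3$, where $B_i^1$ is A$\mathcal{HD}$, $B_i^2$ is a sum of Kirchberg algebras with nonzero K-theory, and $B_i^3$ is $\cO_2$-stable. Then $B_i^1$ is the largest ideal whose semigroup $V$ is cancellative, and $B_i^3$ is the largest ideal all of whose ideals have zero K-theory. So $\alpha$ respects the decompositions and matches the simple summands of $B_1^2$ with those of $B_2^2$.

On $B_1^1$, $\alpha$ gives an isomorphism of ordered scaled total K-theory \cite[Proposition 4.12]{ALL}, which is induced by an isomorphism \cite[Theorem 9.1]{DG}. This isomorphism realizes $\alpha$, because $V(B_i^1)=\K_0^+(B_i^1)$ and $\K_*(I)\to\K_*(B_i^1)$ is injective for every ideal $I$, by \ref{swc}. On each Kirchberg summand, use \ref{uct} and Theorem \ref{simple}. On $B_1^3$, the lattice isomorphism is induced by an isomorphism \cite[Corollary 6.14]{Gcr}, and all K-groups of ideals vanish. Take the direct sum of these maps.
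\end{proof}

\subsection{Ideal-related KK-theory}

\begin{notion}\label{setup}
We follow \cite{MN1}. Let $X$ be a finite $T_0$-space. A C*-algebra $E$ over $X$ has a subquotient $E(Y)$ for each locally closed set $Y$. A class $\xi\in\KK(X;E_1,E_2)$ has components $\xi(Y)\in\KK(E_1(Y),E_2(Y))$. For a C*-algebra $D$, let $i_xD$ be $D$ placed at the point $x$: its ideal over an open set is $D$ if the set contains $x$, and is $0$ otherwise.

Fix a closed point $x$ and put $U=X\setminus\{x\}$. For a separable nuclear $E$ over $X$, write
$$
B=E(U),\quad J=E(U_x),\quad R=B\cap J=E(U_x\setminus\{x\}),\quad A=E(\{x\}).
$$
Thus $E=B+J$ and $A=E/B=J/R$. Let $\iota:R\to J$ be the inclusion, and let $\partial\in\KK^1(A,R)$ be the class of the extension $J$. The inclusion $\epsilon:i_xJ\to E$ and the quotient map $\pi:E\to i_xA$ are equivariant. A completely positive lifting $A\to J$ is an equivariant section of $\pi$. So $B\to E\to i_xA$ gives an exact triangle in $\KK(X)$.

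For two such algebras, restriction to $U$ and evaluation at $U_x$ give isomorphisms \cite[Propositions 3.12 and 3.13]{MN1}
\begin{equation}\label{adj}
\KK(X;B_1,E_2)\cong\KK(U;B_1,B_2),\qquad \KK(X;i_xD,E_2)\cong\KK(D,J_2).
\end{equation}
The triangle of $E_1$ therefore yields an exact sequence
\begin{equation}\label{seq}
\KK(A_1,J_2)\xrightarrow{\mu}\KK(X;E_1,E_2)\to\KK(U;B_1,B_2)\xrightarrow{\nu}\KK^1(A_1,J_2),
\end{equation}
where $\mu(z)=[\epsilon_2]\circ i_x(z)\circ[\pi_1]$ and, up to sign, $\nu(\eta)=[\iota_2]\circ\eta(U_x\setminus\{x\})\circ\partial_1$. For $y\in\KK(A_1,R_2)$, put $\hat y=\mu([\iota_2]\circ y)$.
\end{notion}

\begin{lemma}\label{KKX}
In the situation of \ref{setup}, the following hold.
\begin{enumerate}[\rm(a)]
\item Every $\xi\in\KK(X;E_1,E_2)$ satisfies $\xi(U_x\setminus\{x\})\circ\partial_1=\partial_2\circ\xi(\{x\})$.
\item If $\xi|_U=0$ and $\xi(\{x\})=0$, then $\xi=\hat y$ for some $y\in\KK(A_1,R_2)$.
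\item Let $\eta\in\KK(U;B_1,B_2)$ and $g\in\KK(J_1,J_2)$ satisfy $g\circ[\iota_1]=[\iota_2]\circ\eta(U_x\setminus\{x\})$. Then there is $\xi\in\KK(X;E_1,E_2)$ with $\xi|_U=\eta$ and $\xi(U_x)=g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Complete $(\xi|_U,\xi)$ to a morphism of triangles. Evaluation at $\{x\}$ shows that the third arrow is $i_x(\xi(\{x\}))$. Evaluation at $U_x$ then gives the identity.

(b) By \eqref{seq}, $\xi=\mu(z)$ for some $z$. The image of $z$ in $\KK(A_1,A_2)$ is $\xi(\{x\})=0$. So $z$ comes from $\KK(A_1,R_2)$.

(c) We have $\nu(\eta)=\pm g\circ[\iota_1]\circ\partial_1=0$, so $\eta=\xi_0|_U$ for some $\xi_0$. Then $(g-\xi_0(U_x))\circ[\iota_1]=0$. Hence $g-\xi_0(U_x)$ is the composite of $J_1\to A_1$ with some $z\in\KK(A_1,J_2)$. Take $\xi=\xi_0+\mu(z)$.
\end{proof}

\section{Cells and gluing}

\subsection{Cells}

\begin{definition}
A stable separable C*-algebra $J$ is a \emph{cell} if
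\begin{enumerate}[(a)]
\item it has a proper ideal $R=R(J)$ containing all proper ideals, and
\item for each $c\in J\setminus R$, the algebra $\overline{cRc^*}$ contains a stable subalgebra that is full in $R$.
\end{enumerate}
We call $R$ the \emph{radical} and the simple algebra $J/R$ the \emph{top} of $J$. We allow $R=0$. A cell has \emph{trivial boundary maps} if $\K_*(R)\to\K_*(J)$ is injective.
\end{definition}

If $R\neq0$, then $R$ is essential in $J$, since its annihilator is a proper ideal. The following criterion is a semigroup version of the description of full extensions by lexicographic order in \cite{ERR3}.

\begin{lemma}\label{Vcell}
Let $J$ be stable, separable and of real rank zero, with a largest proper ideal $R$. Then $J$ is a cell if and only if $x\le y$ for all $x\in V(R)$ and $y\in V(J)\setminus V(R)$.
\end{lemma}
\begin{proof}
Let $J$ be a cell and $q\in J\setminus R$ a projection. Then $qRq$ contains a stable subalgebra that is full in $R$. The hereditary subalgebra it generates is also stable and full, so it contains a representative of every class in $V(R)$.

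Conversely, assume the order condition and let $c\in J\setminus R$. The algebra $\overline{cJc^*}$ contains a projection $q\notin R$. This projection is full in $J$, so $qRq\subset\overline{cRc^*}$ is full in $R$. If $p\in qRq$ is a projection, then $q-p\notin R$. So $p$ is equivalent to a projection of $qRq$ orthogonal to $p$. By \cite[Theorem 3.3]{HR}, $qRq$ is stable.
\end{proof}

\begin{lemma}\label{unitalcell}
Let $E$ be a unital separable C*-algebra of real rank zero. Let $B$ be a stable ideal with the corona factorization property, such that $E/B$ is simple. Then $E\otimes\cK$ is a cell with radical $B\otimes\cK$.
\end{lemma}
\begin{proof}
If an ideal $I$ is not contained in $B$, then $E/I$ is a unital quotient of $B$, hence zero. So $B$ is the largest proper ideal.

A projection $q\in E\otimes\cK$ outside $B\otimes\cK$ is therefore full, and $[1\otimes e_{11}]\le n[q]$ for some $n$. As $B$ is stable, $1\otimes e_{11}$ is equivalent to $1$ in $\cM(B\otimes\cK)$. Thus the image of $q$ is norm-full in $\cM(B\otimes\cK)$. The corona factorization property says that it is equivalent to $1$. So $q$ dominates every projection of $B\otimes\cK$, and Lemma \ref{Vcell} applies.
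\end{proof}

\begin{lemma}\label{absorb}
Let $J$ be a nuclear cell with radical $R\ne0$, top $A$ and Busby map $\tau$. For every $*$-homomorphism $\rho:A\to\cM(R)$, the Busby maps $\tau$ and $\tau\oplus\bar\rho$ are conjugate by a multiplier unitary. Here $\bar\rho$ is $\rho$ modulo $R$.
\end{lemma}
\begin{proof}
Let $c\in\widetilde J\setminus R$. Since $A$ is nonunital, there is $a\in J$ with $ca\notin R$. Then $\overline{cRc^*}\supset\overline{caRa^*c^*}$ contains a stable subalgebra that is full in $R$. So the unital extension $\widetilde J$ of $\widetilde A$ by $R$ is purely large. By \cite[Theorem 6]{EK}, it absorbs every unital trivial extension, in particular the unitization of $\rho$. (See \cite{Gnote} for the role of the unitization.)
\end{proof}

\subsection{Gluing isomorphisms}
Absorption produces isomorphisms that agree on a common ideal only up to a multiplier unitary of that ideal. Such a unitary need not extend to the larger algebras. The next proposition shows that this is no obstruction.

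\begin{proposition}\label{glue}
For $i=1,2$, let $E_i$ be stable and separable, and let $B_i,J_i$ be ideals with $E_i=B_i+J_i$. Put $R_i=B_i\cap J_i$. Let $\phi:B_1\to B_2$ and $\psi:J_1\to J_2$ be isomorphisms that map $R_1$ onto $R_2$, and suppose that $\phi|_{R_1}\sim_u\psi|_{R_1}$ as maps into $R_2$. Then there is an isomorphism $\Psi:E_1\to E_2$ with
$$
\Psi(B_1)=B_2,\qquad\Psi(J_1)=J_2,\qquad\Psi|_{B_1}\sim_u\phi,\qquad\Psi|_{J_1}\sim_u\psi.
$$
\end{proposition}
\begin{proof}
Consider the Hilbert $E_i$-module $H_i=J_i\oplus B_i$, for which
$$
\mathbb K(H_i)=\begin{pmatrix}J_i&R_i\\R_i&B_i\end{pmatrix}.
$$
Choose a unitary $u\in\cM(R_2)$ with $\psi(r)=u\phi(r)u^*$ for $r\in R_1$. For $a\in J_1$ and $r\in R_1$ we have $\psi(a)u\phi(r)=u\phi(ar)$. It follows that
$$
\Psi_0\begin{pmatrix}a&r\\s&b\end{pmatrix}=\begin{pmatrix}\psi(a)&u\phi(r)\\\phi(s)u^*&\phi(b)\end{pmatrix}
$$
defines an isomorphism $\mathbb K(H_1)\to\mathbb K(H_2)$.

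The module $H_i$ is full and countably generated, so $\ell^2\otimes H_i\cong\ell^2\otimes E_i$ \cite[Proposition 7.4]{La}. Since $E_i$ is stable, $\ell^2\otimes H_i\cong H_i$ and $\ell^2\otimes E_i\cong E_i$. So there is a unitary $W_i:H_i\to E_i$. Put
$$
\Psi=\Ad W_2\circ\Psi_0\circ\Ad W_1^*.
$$

The restriction of $W_i$ to the summand $B_i$ has range in $B_i$, and so is an isometry $v_i\in\cM(B_i)$. By construction,
$$
\Psi(v_1bv_1^*)=v_2\phi(b)v_2^*,\qquad b\in B_1.
$$
Since $v_iB_iv_i^*$ generates the ideal $B_i$, we get $\Psi(B_1)=B_2$. Extend $\Psi|_{B_1}$ to multipliers. Letting $b$ run through an approximate unit shows that $\Psi(v_1)$ and $v_2$ have the same range projection. Hence $w=\Psi(v_1)^*v_2$ is a unitary, and $\Psi(b)=w\phi(b)w^*$. The same argument applies to the summand $J_i$.
\end{proof}

\section{Lifting across a cell}

\subsection{Automorphisms with prescribed KK-class}
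Comparing extension classes controls an isomorphism on the ideal and on the quotient. By Lemma \ref{KKX}(b), the remaining error has the form $\hat y$. In the two-point case, Eilers, Restorff and Ruiz \cite{ERR4} correct a similar error by adding a homomorphism, which does not preserve surjectivity. We correct it by an automorphism. The underlying idea is Paschke duality \cite{Pa}: classes in $\KK(A,R)$ come from unitaries that commute with a large representation modulo $R$.

\begin{proposition}\label{aut}
In the notation of \ref{setup}, suppose that $E$ is stable and that $J$ is a cell with radical $R$. For every $y\in\KK(A,R)$, there is an $X$-equivariant automorphism $\Phi$ of $E$ such that $\Phi|_B\sim_u\id_B$ and $[\Phi]=1+\hat y$ in $\KK(X;E,E)$.
\end{proposition}
\begin{proof}
We may assume that $R\neq0$.

Step 1: a second model of $E$. Represent $y$ by a Cuntz pair $(\rho_+,\rho_-)$. Thus $\rho_\pm:A\to\cM(R)$ are $*$-homomorphisms and $\rho_+(a)-\rho_-(a)\in R$ for all $a$. Adding infinitely many copies of $\rho_+\oplus\rho_-$ to both maps does not change the class. So we may assume that $\rho_+=\Ad v\circ\rho_-$ for a unitary $v\in\cM(R)$.

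Regard $E\oplus R$ as a Hilbert $E$-module, and define
$$
j_\pm:E\to\mathbb L(E\oplus R),\qquad j_\pm(e)=e\oplus\rho_\pm(\pi(e)).
$$
Put
$$
B'=\mathbb K(B\oplus R)=\begin{pmatrix}B&R\\R&R\end{pmatrix},\qquad J'=M_2(R)+j_-(J),\qquad E'=B'+j_-(E).
$$
Then $B'$ and $J'$ are ideals of $E'$, with sum $E'$ and intersection $M_2(R)$. There is a quotient map $\pi':E'\to A$ with kernel $B'$ and $\pi'\circ j_\pm=\pi$. Replacing $j_-$ by $j_+$ does not change $J'$ or $E'$. Hence $\beta=\Ad(1\oplus v)$ is an automorphism of $E'$. It preserves $J'$, it is inner on $B'$, and $\beta\circ j_-=j_+$.

We can arrange that $E'$ is stable. To do so, write $E=E_0\otimes\cK$ with $E_0$ stable, choose $\rho_\pm$ and $v$ for $E_0$, and tensor them with $\id_\cK$ and $1$. Then $E'=E_0'\otimes\cK$.

Step 2: identification with $E$. Since $B$ is stable, Kasparov's stabilization theorem gives a unitary $W:B\to B\oplus R$ of Hilbert $B$-modules. So $\Ad W:B\to B'$ is an isomorphism. The Busby map of $J'$ is $\tau\oplus\bar\rho_-$, where $\tau$ is that of $J$. By Lemma \ref{absorb}, there is a unitary $w:R\to R\oplus R$ such that $\Ad w:J\to J'$ is an isomorphism inducing $\id_A$.

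The unitary $W$ restricts to a unitary $R\to R\oplus R$. So $\Ad W$ and $\Ad w$ are unitarily equivalent on $R$. Proposition \ref{glue} gives an isomorphism $\lambda:E\to E'$ with $\lambda|_B\sim_u\Ad W$ and $\lambda|_J\sim_u\Ad w$.

Use $\lambda$ to make $E'$ a C*-algebra over $X$. For an open set $O\subset U$, $E'(O)$ is the ideal of $B'$ generated by $E(O)\oplus0$. For $x\in O$, we have $E'(O)=E'(O\setminus\{x\})+J'$. Hence $j_\pm$, $\beta$, $\pi'$ and the map
$$
k':i_xR\to E',\qquad k'(r)=0\oplus r,
$$
are equivariant. Let $k:i_xR\to E$ be the inclusion, so that $\hat y=[k]\circ i_x(y)\circ[\pi]$. We claim that
\begin{equation}\label{lambda}
[\pi']\circ[\lambda]=[\pi],\qquad[\lambda]\circ[k]=[k'].
\end{equation}
The first identity holds because $\lambda$ induces an inner automorphism of $A$. By \eqref{adj}, the second can be checked in $\KK(R,J')$. There both sides come from maps $R\to M_2(R)$ given by conjugation with an isometry $R\to R\oplus R$, and all such maps have the same class.

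Step 3: the class of $\beta$. Let
$$
P=\{(a,m)\in A\oplus\cM(R)\mid m-\rho_-(a)\in R\}.
$$
This is an extension of $A$ by $R$ with two splittings $s_\pm(a)=(a,\rho_\pm(a))$. By the definition of the class of a Cuntz pair, $[s_+]-[s_-]$ is the image of $y$ under the split injection $\KK(A,R)\to\KK(A,P)$.

The subalgebra $D=j_-(E)+k'(R)$ of $E'$ is the pullback of $i_xP\to i_xA$ along $\pi$. It is an extension of $E$ by $i_xR$ over $X$, with equivariant splittings $j_\pm$. By split exactness, $[j_+]-[j_-]\in\KK(X;E,D)$ comes from a unique class in $\KK(X;E,i_xR)$. Composing with $D\to i_xP$ shows that this class is $i_x(y)\circ[\pi]$. Thus, in $\KK(X;E,E')$,
$$
[\beta]\circ[j_-]=[j_+]=[j_-]+[k']\circ i_x(y)\circ[\pi']\circ[j_-].
$$
The map $j_-$ induces $\id_A$ on the quotients. On the ideals it is the corner embedding $B\to B'$, which is an equivariant KK-equivalence. By the five lemma, $[j_-]$ is invertible. Therefore
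$$
[\beta]=1+[k']\circ i_x(y)\circ[\pi'].
$$
By \eqref{lambda}, $\Phi=\lambda^{-1}\circ\beta\circ\lambda$ has class $1+\hat y$. It is inner on $B$ because $\beta$ is inner on $B'$.
\end{proof}

\subsection{Lifting a KK-class}

\begin{theorem}\label{step}
In the notation of \ref{setup}, suppose that $E_i$ is stable and that $J_i$ is a cell with radical $R_i$, for $i=1,2$. Let $\xi\in\KK(X;E_1,E_2)$. Suppose that $\xi|_U=[\phi]$ for a $U$-equivariant isomorphism $\phi:B_1\to B_2$, and that $\xi(\{x\})=[\theta]$ for an isomorphism $\theta:A_1\to A_2$. Then there is an $X$-equivariant isomorphism $\Psi:E_1\to E_2$ with $[\Psi]=\xi$ and $\Psi|_{B_1}\sim_u\phi$.
\end{theorem}
\begin{proof}
We first find an isomorphism $\psi:J_1\to J_2$ that induces $\theta$ and satisfies $\psi|_{R_1}\sim_u\phi|_{R_1}$. This is R\o rdam's argument \cite{R97}. If the radicals are zero, take $\psi=\theta$. Otherwise let $\tau_i$ be the Busby map of $J_i$, and let $\bar\phi$ be the isomorphism of corona algebras induced by $\phi|_{R_1}$. By Lemma \ref{KKX}(a), $\bar\phi\circ\tau_1$ and $\tau_2\circ\theta$ have the same class in $\KK^1(A_1,R_2)=\Ext(A_1,R_2)$. By Lemma \ref{absorb}, both absorb all trivial extensions. So they are conjugate by a unitary of $\cM(R_2)$, which gives $\psi$.

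Proposition \ref{glue} now gives an isomorphism $\Psi_0:E_1\to E_2$ with $\Psi_0|_{B_1}\sim_u\phi$ and $\Psi_0|_{J_1}\sim_u\psi$. It is equivariant, since every open set containing $x$ is the union of $U_x$ and an open subset of $U$. Moreover $[\Psi_0]|_U=\xi|_U$ and $[\Psi_0](\{x\})=[\theta]$. By Lemma \ref{KKX}(b), $\xi-[\Psi_0]=\hat y$ for some $y\in\KK(A_1,R_2)$.

Apply Proposition \ref{aut} to $E_2$ and $y\circ[\theta]^{-1}$, to obtain an automorphism $\Phi$. Since $[\pi_2]\circ[\Psi_0]=i_x[\theta]\circ[\pi_1]$, we get $[\Phi\circ\Psi_0]=[\Psi_0]+\hat y=\xi$. Take $\Psi=\Phi\circ\Psi_0$.
\end{proof}

\subsection{Lifting the invariant}

\begin{proposition}\label{cell}
Let $J_1,J_2$ be nuclear cells of real rank zero, with tops $A_i\in\cS$ and with radicals $R_i$ satisfying the UCT. Let $\alpha:\uV(J_1)\to\uV(J_2)$ be an isomorphism, and let $\phi:R_1\to R_2$ realize $\alpha$. Put $N=\ker(\K_*(R_1)\to\K_*(J_1))$. Assume that either
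\begin{enumerate}[\rm(a)]
\item $N=0$, or
\item $N$ is a direct sum of cyclic groups and $\uK(\phi)=\alpha_{R_1}$.
\end{enumerate}
Then there is an isomorphism $\psi:J_1\to J_2$ that realizes $\alpha$ and satisfies $\psi|_{R_1}\sim_u\phi$.
\end{proposition}
\begin{proof}
By \ref{uct}, choose $g_0\in\KK(J_1,J_2)$ with $\uK(g_0)=\alpha_{J_1}$. Put $L=\K_{*+1}(J_2)$. The class
$$
d=[\iota_2]\circ[\phi]-g_0\circ[\iota_1]
$$
is zero on $\K_*$, so it lies in $\Ext(\K_*(R_1),L)$. Its restriction to $\Ext(N,L)$ vanishes. This is clear in case (a). In case (b), $\uK(d)=0$, so $d$ is pure, and its restriction lies in $\Pext(N,L)=0$.

Hence $d$ comes from $\Ext(\K_*(R_1)/N,L)$. The group $\K_*(R_1)/N$ embeds in $\K_*(J_1)$, and restriction to a subgroup is surjective on $\Ext$. So $d=h\circ[\iota_1]$ for some $h\in\Ext(\K_*(J_1),L)\subset\KK(J_1,J_2)$. The class $g=g_0+h$ agrees with $\alpha_{J_1}$ on $\K_*$, and $g\circ[\iota_1]=[\iota_2]\circ[\phi]$.

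Regard $J_i$ as a C*-algebra over the two-point space $X$ with one closed point $x$, the ideal over the open point being $R_i$. Then $U_x=X$. Lemma \ref{KKX}(c) gives $\xi\in\KK(X;J_1,J_2)$ with $\xi|_U=[\phi]$ and $\xi(X)=g$. By the five lemma, $\xi(\{x\})$ is bijective on $\K_*$. Since projections lift, $\K_0^+(A_i)$ is the image of $V(J_i)$. As $\alpha(V(J_1))=V(J_2)$, the class $\xi(\{x\})$ maps $\K_0^+(A_1)$ onto $\K_0^+(A_2)$. By Theorem \ref{simple}, it is the class of an isomorphism.

Theorem \ref{step} now gives $\psi$ with $[\psi]=g$ and $\psi|_{R_1}\sim_u\phi$. It realizes $\alpha$, because every proper ideal of $J_1$ lies in $R_1$.
\end{proof}

\section{Classification}

\subsection{The class $\cE$}

\begin{definition}\label{def E}
Let $E$ be stable and separable, and let $B$ be an ideal. We say that $E$ is \emph{cellular over} $B$ if, for every ideal $I$ with $B\subset I\neq E$, some ideal $J$ of $E$ is a cell with trivial boundary maps such that $R(J)\subset I$ and $J\not\subset I$.

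Let $\cE$ be the class of separable nuclear C*-algebras $E$ of real rank zero such that all simple subquotients of $E$ lie in $\cS$, and $E\otimes\cK$ is cellular over some ideal belonging to $\cL$.
\end{definition}

\begin{notion}\label{series}
Let $E\in\cE$ be stable and cellular over $B\in\cL$. By transfinite recursion, there is a strictly increasing family of ideals $(I_\beta)_{\beta\le\omega}$ with $I_0=B$ and $I_\omega=E$, continuous at limit ordinals, such that
$$
I_{\beta+1}=I_\beta+J_\beta,\qquad I_\beta\cap J_\beta=R(J_\beta),
$$
where $J_\beta$ is a cell with trivial boundary maps. Here $\omega$ denotes some ordinal, which is countable because $E$ is separable.

If we intersect this series with an ideal, the first term lies in $\cL$ and each factor is zero or lies in $\cS$. So every ideal of $E$ satisfies the UCT. By \ref{swc} and \ref{L}, $E$ has stable weak cancellation.
\end{notion}

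\begin{example}\label{examples}
(1) We have $\cL\subset\cE$. Let $B\in\cE$ be stable and of finite nuclear dimension, and let $A\in\cS$ be unital. By \cite{Ro} and Lemma \ref{unitalcell}, every unital extension of $A$ by $B$ with trivial boundary maps lies in $\cE$. It again has finite nuclear dimension \cite{WZ}. So $\cE$ contains the algebras classified in \cite{ALL}, and all finite iterates of their construction. It also contains the limit of any tower of such stabilized extensions.

(2) With $A$ and $B$ as in (1), let $R$ be any ideal of $B$. Let $J$ be the stabilization of a unital extension of $A$ by $R$ with trivial boundary maps, for instance a split one, and identify $R$ with $R\otimes\cK$. Then
$$
E=\begin{pmatrix}J&R\\R&B\end{pmatrix}
$$
is an extension of $J/R\oplus B/R$ by $M_2(R)$. It is the sum of two ideals, stably isomorphic to $J$ and to $B$. So $E\in\cE$, and $E$ has finite nuclear dimension. Its primitive ideal space is that of $B$ together with one closed point, whose smallest neighbourhood meets $\mathrm{Prim}(B)$ in $\mathrm{Prim}(R)$. By induction, every finite $T_0$-space occurs in $\cE$, with arbitrary stable members of $\cS$ as the stabilized simple subquotients.
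\end{example}

An isomorphism of invariants need not match the ideals from $\cL$ over which two algebras are cellular. The next lemma lets us choose a common one.

\begin{lemma}\label{meet}
If $E$ is cellular over $B$ and over $C$, then it is cellular over $B\cap C$.
\end{lemma}
\begin{proof}
Let $B\cap C\subset I\neq E$. We may assume that $B\not\subset I$. Let $L$ be the largest ideal with $L\cap B\subset I$. Then $C\subset L\neq E$. So there is a cell $J$ with trivial boundary maps such that $R(J)\subset L$ and $J\not\subset L$. Thus $R(J)\cap B\subset I$, while $J\cap B\not\subset I$. Hence $J\cap B\not\subset R(J)$, which forces $J\subset B$. Therefore $R(J)\subset I$ and $J\not\subset I$.
\end{proof}

\subsection{Main classification theorem}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{units} and \ref{series}, it suffices to realize $\alpha$ when $E_1$ and $E_2$ are stable.

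Step 1: the first ideal. Let $E_i$ be cellular over $B_i\in\cL$. By Lemma \ref{Vcell} and \ref{data}, an ideal $J$ of $E_1$ is a cell with trivial boundary maps if and only if $J'$ is, and then $R(J)'=R(J')$. So $E_1$ is also cellular over the ideal $C$ with $C'=B_2$. By Lemma \ref{meet}, it is cellular over $B=B_1\cap C$. Both $B\subset B_1$ and $B'\subset B_2$ belong to $\cL$. Choose a series $(I_\beta)$ for $E_1$ as in \ref{series}, with $I_0=B$.

We construct isomorphisms $\phi_\beta:I_\beta\to I_\beta'$ such that
\begin{enumerate}[(a)]
\item $\phi_\beta$ realizes $\alpha$;
\item $\phi_\beta|_{I_\gamma}\approx_u\phi_\gamma$ as maps into $I_\gamma'$, for all $\gamma<\beta$.
\end{enumerate}
Lemma \ref{base} gives $\phi_0$.

Step 2: successors. Suppose that $\phi_\beta$ is given. Write $J=J_\beta$ and $R=R(J)$. By Proposition \ref{cell}(a), there is $\psi:J\to J'$ that realizes $\alpha$ and satisfies $\psi|_R\sim_u\phi_\beta|_R$. Proposition \ref{glue} gives an isomorphism $\phi_{\beta+1}:I_{\beta+1}\to I_{\beta+1}'$ whose restrictions to $I_\beta$ and $J$ are unitarily equivalent to $\phi_\beta$ and $\psi$. This proves (b), and it proves (a) for ideals inside $I_\beta$ or $J$.

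Let $I\subset I_{\beta+1}$ be an ideal not contained in $I_\beta$. Since $I=(I\cap I_\beta)+(I\cap J)$, we have $I\cap J\not\subset R$. So $J\subset I$ and $I=(I\cap I_\beta)+J$. In particular $\phi_{\beta+1}(I)=I'$. The sequence
$$
\K_*(I\cap I_\beta)\to\K_*(I)\to\K_*(J/R)
$$
is exact, and $\K_*(J)\to\K_*(J/R)$ is onto because the boundary maps of $J$ are trivial. Thus $\K_*(I)$ is generated by the images of $\K_*(I\cap I_\beta)$ and $\K_*(J)$. On both images $\phi_{\beta+1}$ agrees with $\alpha_I$. This proves (a).

Step 3: limits. Let $\beta$ be a limit ordinal, and choose $\gamma_1<\gamma_2<\cdots$ with supremum $\beta$. Put $D_n=I_{\gamma_n}$. Fix a dense sequence in each $D_n$ and in each $D_n'$. We choose isomorphisms $\psi_n\sim_u\phi_{\gamma_n}$ and increasing finite sets $F_n\subset D_n$, starting from $\psi_1=\phi_{\gamma_1}$.

Given $\psi_n$, let $F_n$ contain the first $n$ terms of the sequences in $D_1,\dots,D_n$. Let it also contain the preimages under $\psi_n$ of the first $n$ terms of the sequences in $D_1',\dots,D_n'$. By (b) and Lemma \ref{strict}, there is a unitary $w\in\widetilde{D_n'}\subset\widetilde{D_{n+1}'}$ such that $\psi_{n+1}=\Ad w\circ\phi_{\gamma_{n+1}}$ satisfies
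$$
\|\psi_{n+1}(a)-\psi_n(a)\|<2^{-n},\qquad a\in F_n.
$$
The maps $\psi_n$ converge pointwise on $\bigcup_nD_n$. Their limit extends to an isometric $*$-homomorphism $\phi_\beta:I_\beta\to I_\beta'$. Each chosen element of $D_k'$ lies within $2^{1-n}$ of the range of $\phi_\beta$ for all large $n$. So $\phi_\beta$ is onto.

For $n\ge k$ we have $\psi_n|_{D_k}\approx_u\phi_{\gamma_k}$. Hence $\phi_\beta|_{D_k}\approx_u\phi_{\gamma_k}$, which gives (b). It also gives (a) for ideals inside some $D_k$. Any ideal $I\subset I_\beta$ is the closure of $\bigcup_k(I\cap D_k)$, so (a) follows from the continuity of K-theory.

The last map $\phi_\omega:E_1\to E_2$ realizes $\alpha$.
\end{proof}

\subsection{Nonzero index maps}

\begin{proof}[Proof of Theorem \ref{B}]
(i)$\Rightarrow$(ii). Let $0\to B_i\to E_i\to A_i\to0$ be the two extensions, and let $\alpha:\uV_u(E_1)\to\uV_u(E_2)$ be an isomorphism. By \ref{L} and Lemma \ref{unitalcell}, $E_i\otimes\cK$ is a cell with radical $B_i\otimes\cK$ and top in $\cS$. So $\alpha$ matches the radicals. Lemma \ref{base} gives an isomorphism $\phi$ between them that realizes $\alpha$ and agrees with it on total K-theory.

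The exponential map vanishes, so the kernel of $\K_*(B_1)\to\K_*(E_1)$ is the image $G$ of the index map. By Proposition \ref{cell}(b), $\alpha$ is realized by an isomorphism $E_1\otimes\cK\to E_2\otimes\cK$. By \ref{swc}, $E_2$ has stable weak cancellation. Lemma \ref{units} gives $E_1\cong E_2$. The converse implication in (ii) is clear.

(ii)$\Rightarrow$(i). Suppose that $G$ is not a direct sum of cyclic groups. Let $F_1=\bigoplus_{g\in G}\langle g\rangle$, let $q_1:F_1\to G$ be the sum map, and put $H=\ker q_1$. Let $F_2=H\oplus G$, with projection $q_2$ onto $G$. By \ref{uct}, $G$ does not embed in $F_1$, so $F_1\not\cong F_2$. Every element of $G$ has a preimage of the same order under $q_i$. So $q_i$ maps $F_i/nF_i$ onto $G/nG$, and it maps the $n$-torsion subgroup $F_i[n]$ onto $G[n]$.

Choose UCT Kirchberg algebras $B$ and $A_i$, with $B$ stable and $A_i$ unital, such that
$$
\K_0(B)=G,\quad\K_1(B)=0,\qquad\K_0(A_i)=0,\quad\K_1(A_i)=F_i
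$$
(see \cite[Section 4.3]{Rbook}). By the UCT, there is an essential extension $D_i$ of $A_i$ by $B$ with index map $q_i$. It has real rank zero by \ref{swc}. Lift $1_{A_i}$ to a projection $p_i\in D_i$, and put $E_i=p_iD_ip_i$. This is a full corner. The ideal $p_iBp_i$ is nonunital, since otherwise it would be a direct summand of $E_i$ and $q_i$ would vanish. So it is stable by Zhang's dichotomy, and we identify it with $B$. Thus $E_i$ is a unital extension as in \eqref{ext}, with index map $q_i$.

The six-term sequence gives $\K_0(E_i)=0$ and $\K_1(E_i)\cong H$. With coefficients in $\Z_n$, the boundary maps are, up to sign, the maps
$$
F_i/nF_i\to G/nG,\qquad F_i[n]\to G[n]
$$
induced by $q_i$. They are onto. Hence $\uK(B)\to\uK(E_i)$ is zero for both values of $i$.

By the UCT, there is a $\Lambda$-isomorphism $\uK(E_1)\to\uK(E_2)$. Together with the identity of $\uK(B)$, it commutes with the inclusions. The only ideals of $E_i$ are $0$, $B$ and $E_i$. By stable weak cancellation,
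$$
V(E_i)=V(B)\sqcup\{[1]\},\qquad x+[1]=[1]\ \text{ for all }x\in V(E_i).
$$
So \ref{data} gives $\uV_u(E_1)\cong\uV_u(E_2)$. However, $A_i$ is the unique simple quotient of $E_i$, and $\K_1(A_1)\not\cong\K_1(A_2)$. Thus $E_1$ and $E_2$ are not even stably isomorphic.
\end{proof}

\subsection{Finitely many ideals}

\begin{proof}[Proof of Theorem \ref{C}]
Necessity is clear. For sufficiency, we use induction on the number of points; the empty space is trivial. Choose a closed point $x$. The ideals $E_i(X\setminus\{x\})$ satisfy the hypotheses over $X\setminus\{x\}$. So the restriction of $\xi$ to this set is the class of an equivariant isomorphism. The radical of $E_i(U_x)$ is $E_i(U_x\setminus\{x\})$, and Theorem \ref{step} completes the induction.
\end{proof}

A finite $T_0$-space is a \emph{unique path space} if each $U_x\setminus\{x\}$ is a disjoint union of sets of the form $U_y$. Totally ordered spaces are examples. For purely infinite algebras over such spaces, see \cite{BM}. The following corollary places no condition on the index maps.

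\begin{corollary}
Let $X,E_1,E_2$ be as in Theorem \ref{C}, with all simple subquotients in $\cS$.
\begin{enumerate}[\rm(a)]
\item Let $X$ be totally ordered. Every isomorphism of filtrated K-theory that matches the positive cones of the simple subquotients is induced by an isomorphism $E_1\to E_2$.
\item Let $X$ be a unique path space. Suppose that $E_1,E_2$ have real rank zero and that every $\K_*(E_1(U_x))$ is finitely generated. For every isomorphism $\alpha:\uV(E_1)\to\uV(E_2)$, there is an isomorphism $\Psi:E_1\to E_2$ with $V(\Psi)=\alpha$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) By the universal coefficient theorem of \cite{MN2}, the isomorphism is induced by a class in $\KK(X;E_1,E_2)$. Apply Theorems \ref{simple} and \ref{C}.

(b) Identify the primitive ideal spaces by means of $\alpha$. All ideals satisfy the UCT. Choose $g_x\in\KK(E_1(U_x),E_2(U_x))$ inducing $\alpha$ on total K-theory. The relevant $\Pext$ groups vanish, so by \ref{uct} these classes commute with the inclusions of ideals $E_i(U_y)\subset E_i(U_x)$.

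Each $E_i(U_x\setminus\{x\})$ is a direct sum of ideals $E_i(U_y)$. So Lemma \ref{KKX}(c), applied one point at a time, gives $\xi\in\KK(X;E_1,E_2)$ with $\xi(U_x)=g_x$ for all $x$. As in the proof of Proposition \ref{cell}, each $\xi(\{x\})$ is the class of an isomorphism. Theorem \ref{C} gives an isomorphism $\Psi$ with $[\Psi]=\xi$.

By Riesz decomposition \cite{Z}, $\K_0(I)$ is generated by the images of the groups $\K_0(E_1(U_x))$ with $E_1(U_x)\subset I$. So $\Psi$ agrees with $\alpha_I$ on $\K_0(I)$ for every ideal $I$. Now apply \ref{swc} and Lemma \ref{units}.
\end{proof}

\begin{remark}
A stable separable purely infinite algebra $J$ with a largest proper ideal $R$ is always a cell. Indeed, for $c\in J\setminus R$, the algebra $\overline{cRc^*}$ is full in $R$ and is the largest proper ideal of $\overline{cJc^*}$. It has no nonzero unital quotient, as this would split a quotient of $\overline{cJc^*}$ into two nonzero summands. So it is stable by \cite[Theorem 4.24]{KR}.

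When finite subquotients are present, the cell condition is a real restriction. It fails for a direct sum-indecomposable algebra with a largest proper ideal if some tracial state on a full unital corner is nonzero on that ideal. Our results cover such behaviour only inside the initial ideal from $\cL$, and we make no claim about the general case.
\end{remark}

\end{document}
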